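\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{float}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qu}[thm]{Question}

\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\title{Countably Paracompact Moore Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A space is \emph{countably paracompact} if each of its countable open covers has a locally finite open refinement. A \emph{Moore space} is a regular space with a development. Reed and Zenor proved, in ZFC, that normal, locally compact, locally connected Moore spaces are metrizable. Nyikos asked whether normality can be weakened to countable paracompactness.

It is shown to be consistent that there is a countably paracompact Moore surface which is not metrizable. Consequently the answer to Nyikos' question is independent of ZFC, and it remains so for manifolds of any fixed dimension greater than one. No large cardinals are used.
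\end{abstract}

\section{Introduction}

In their 1976 paper, \cite{RZ}, Reed and Zenor proved that every normal, locally compact, locally connected Moore space is metrizable. In particular this holds for normal Moore manifolds. The result is notable because it needs no axioms beyond ZFC. Once local connectedness is dropped the statement becomes undecidable. Normal Moore spaces are countably paracompact, and Nyikos asked whether this weaker property is enough: \emph{is every locally compact, locally connected, countably paracompact Moore space metrizable?} This is Problem~B29 of the \emph{Topology Proceedings} list, \cite{Pearl}, where it is recorded that a positive answer is consistent. Here we show that a negative answer is also consistent, and that the counterexample can be a $2$-manifold (Theorem~\ref{th:main}). So the problem is independent of ZFC (Theorem~\ref{th:indep}).

To put this in context we recall what is known. Gruenhage \cite{Gr79} extended the Reed--Zenor theorem from Moore spaces to submetacompact spaces, concluding paracompactness, and many related metrization criteria for manifolds are collected in \cite{Gauld}. For countably paracompact Moore spaces there are two main theorems. Burke \cite{Burke} showed that they are all metrizable under the Product Measure Extension Axiom. Watson \cite{Watson} showed that they are collectionwise Hausdorff if $V=L$. Either hypothesis gives a positive answer to Nyikos' question. In the other direction, Wage \cite{Wage} (see also \cite{WFR}) obtained a countably paracompact Moore space which is not normal from $\mathrm{MA}+\neg\mathrm{CH}$. His method starts from a normal non-metrizable Moore space. In our class there are none to start from.

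The difficulty can be seen, informally, in Moore's classical non-metrizable surface (see \cite{Ny}). It consists of a half-plane together with an uncountable discrete family of rays. Let $W_n$ be what remains when each ray is cut off at distance $n$ from its end point. An open set containing uncountably many of the end points has entire rays in its closure, and so the cover $(W_n)_n$ witnesses the failure of countable paracompactness. Our surface also contains lines along which closures spread in this way. We call them \emph{leaves}. We arrange that remote points of the leaves accumulate so often that, for every increasing countable open cover, many leaves lie inside single members of the cover. Then we force a shrinking of the cover which respects those leaves. The main work is to show that the accumulation survives the forcing, so that the process can be iterated.

The surface is a line bundle over a non-Hausdorff $1$-manifold built from an $\omega_1$-tree. Its charts are centered on curves, given by \emph{threads}, which run along the branches of the tree. The one move we make with a thread is shown in the following diagram. Just before reaching the leaf $L_s$ it shifts to a prescribed height $m$. It crosses the leaf and then leaves steeply. If the shift is late enough, and the exit steep enough, it avoids any given compact set $K$ which misses the leaf and the original thread.

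\begin{figure}[H]
\caption{A thread $\tau$ and its continuation $\tau[m,\xi,j]$}
\centering
\begin{tikzpicture}
\draw[thick] (6,-0.8) -- (6,3) node[above] {$L_s$};
\draw[dashed] (4.6,0) -- (6,0);
\draw[blue,thick] (0,0) -- (4.6,0) -- (5.1,1.6) -- (6,1.6) to[out=70,in=265] (6.35,3);
\node[above] at (1,0) {$\tau$};
\node[below] at (4.6,0) {$\xi$};
\node[below right] at (6,1.6) {$m$};
\draw[fill=gray!20] (3,1.3) ellipse (1 and 0.6);
\draw[fill=gray!20] (8,1.3) ellipse (1 and 1.1);
\node at (3,1.3) {$K$};
\node at (8,1.3) {$K$};
\end{tikzpicture}
\end{figure}

The accumulation we need is expressed by two kinds of \emph{test}, defined in Section~\ref{ss:tests}. In Section~\ref{s:surface} we construct the surface, and use $\diamondsuit^*$ to make it pass the tests. Section~\ref{s:forcing} contains the forcing.

Several ingredients are borrowed. The gluing at branch points is essentially that of Pr\"ufer's surface, and the view of foliated surfaces as bundles over non-Hausdorff $1$-manifolds goes back to Haefliger and Reeb \cite{HR}. Surfaces modelled on $\omega_1$-trees are due to Nyikos, see \cite{Ny,Baillif}. Integer sequences which cohere modulo locally constant functions are familiar from Todorcevic's walks \cite{Walks}. Our conditions combine the addition of a club by finite approximations \cite{Baum,AS} with Todorcevic's side conditions \cite{Tod}. The iteration follows Shelah's proofs of the preservation of properness and of the $\aleph_2$-properness isomorphism condition \cite{Shelah}.

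\section{Preliminaries}

\subsection{Topology and Set Theory}\label{ss:top}
Manifolds are connected, Hausdorff and without boundary. A \emph{shrinking} of an open cover $(W_n)_n$ is an open cover $(U_n)_n$ with $\cl{U_n}\subseteq W_n$ for all $n$. We use two standard facts. A Hausdorff space is countably paracompact if and only if every increasing countable open cover has a shrinking \cite[Theorem~5.2.1]{Eng}. A locally compact Hausdorff space with a $\sigma$-locally finite network is a Moore space \cite[Section~4]{Gr84}.

Clubs and stationary sets are subsets of $\omega_1$ unless we say otherwise, and limit ordinals are non-zero. We use $\diamondsuit^*$, which holds in $L$, in the following form. There are countable families $\mathcal{A}_\delta$, for $\delta<\omega_1$, such that for each $A\subseteq\omega_1\times\omega_1\times\omega$ we have $A\cap(\delta\times\delta\times\omega)\in\mathcal{A}_\delta$ for club many $\delta$. For proper forcing we follow \cite{Abr}, except that stronger conditions are smaller.

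\subsection{Trees and Threads}
Let $T$ be a tree of height $\omega_1$ with a single root and countable levels. Suppose the immediate successors of each node $s$ are listed, without repeats, as $s^\frown j$ for $j\in\omega$, and that nodes of limit level are determined by their predecessors. Write $|t|$ for the level of $t$, and $t\res\alpha$ for the node of level $\alpha$ at or below $t$. Suppose we are also given an \emph{index} function $\iota:T\to\omega$ which is injective on each level and, for every $t$ of limit level, a function $\phi_t:|t|+1\to\Z$.

A \emph{thread ending at $t$} is a function $\tau:|t|+1\to\Z$ such that, for every limit $\alpha\le|t|$, the difference $\tau-\phi_{t\res\alpha}$ is constant on some interval $(\xi,\alpha]$ with $\xi<\alpha$. The node $t$ is regarded as part of the thread. We write $\tau\res\alpha$ for the restriction of $\tau$ ending at $t\res\alpha$, and say that $\tau$ \emph{extends} it.

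A thread $\tau$ ending at $t$ determines a real function $\tilde\tau$ on $\{s:s\le t\}\times[0,1)$. Set $\tilde\tau(t,x)=\tau(|t|)$. If $s^\frown j\le t$ and $|s|=\alpha$, set
\[\tilde\tau(s,x)=(1-x)\,\tau(\alpha)+x\,\tau(\alpha+1)+\frac{jx}{1-x}.\]
Let $J_n=\{0\}\cup[2^{-n},1-2^{-n}]$. For $\alpha<|t|$, say that $\tau$ is \emph{$n$-clear at $\alpha$} if either $\iota(t\res\alpha)>n$, or $|\tilde\tau(t\res\alpha,x)|>n$ for all $x$ in $J_n$. This property gets stronger as $n$ increases. We call $T$, with $\iota$ and the $\phi_t$, a \emph{threaded tree} if for every $t$ of limit level:

(T1) $\phi_t$ is a thread ending at $t$, and

(T2) for each $n$, $\phi_t$ is $n$-clear at all but finitely many $\alpha<|t|$.

\noindent The next lemma applies equally to threaded trees of countable height.

\begin{lem}\label{l:threads} In a threaded tree:

(1) each node is the end of at least one thread, and of only countably many;

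(2) if $\tau$ is $(n+c)$-clear at $\alpha$, and $\sigma$ has the same end and differs from $\tau$ by at most $c$ at $\alpha$ and at $\alpha+1$, then $\sigma$ is $n$-clear at $\alpha$;

(3) for each $n$, every thread is $n$-clear at all but finitely many $\alpha$.
\end{lem}
\begin{proof}
Threads exist by (T1), since they extend freely to successors. Two threads with the same end differ by a locally constant function on a compact ordinal. Such a function is constant on each of finitely many intervals. This gives (1), and shows that the difference is bounded. Claim (2) is immediate from the formula for $\tilde\tau$. For (3), compare the thread with $\phi_s$, where $s$ is the last node of limit level on its branch (if there is one), and use (2) and (T2).
\end{proof}

The proof also shows that in an extension of the universe with the same $\omega_1$, a threaded tree is still a threaded tree and has no new threads.

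\subsection{Tests and Good Models}\label{ss:tests}
Suppose $\tau$ ends at a node $s$ of limit level $\alpha$, and $m\in\Z$, $\xi<\alpha$, $j\in\omega$. Let $\tau[m,\xi,j]$ be the thread ending at $s^\frown j$ which equals $\tau$ on $[0,\xi]$, equals $\tau+m-\tau(\alpha)$ on $(\xi,\alpha]$, and has value $m$ at $\alpha+1$.

By a \emph{$d$-tuple} we mean a sequence $\bar t=(t_i)_{i<d}$ of distinct nodes of the same level, $|\bar t|$, where $1\le d<\omega$. A \emph{$d$-bundle} is a sequence $\bar\tau$ of threads whose ends form a $d$-tuple. A tuple $\bar t$ of limit level gives the bundle $\phi_{\bar t}=(\phi_{t_i})_{i<d}$.

An \emph{instruction} for a $d$-bundle $\bar\tau$ of limit level $\alpha$ is a triple $\rho=(\bar m,\xi,j)$ in $\Z^d\times\alpha\times\omega$. Its \emph{continuations} are the bundles $(\tau_i[m_i,\xi',j'])_{i<d}$ with $\xi\le\xi'<\alpha$ and $j'\ge j$. To \emph{strengthen} $\rho$ is to increase $\xi$ and $j$. We say $\rho$ is \emph{$n$-remote} if $|m_i|>n$ for all $i$. A tuple $\bar t$ of limit level \emph{obeys $\rho$ at $\bar\tau$} if $\phi_{\bar t}$ extends one of the continuations.

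A \emph{test of type I} is a function $F$ on $\mathcal{S}\times\omega$, where $\mathcal{S}$ is a set of $d$-tuples of limit levels, such that $F(\bar s,n)$ is an $n$-remote instruction for $\phi_{\bar s}$. It \emph{applies} to the members of $\mathcal{S}$. A tuple \emph{passes} it if, for some $\bar s$ and $n$, the tuple obeys $F(\bar s,n)$ at $\phi_{\bar s}$.

A \emph{test of type II} is a function $F$ which assigns an instruction to every $d$-bundle with level in $S$, where $S$ is a stationary set of limit ordinals. It \emph{applies} to all $d$-tuples of limit level. A tuple \emph{passes} it if, for some $\bar\tau$, the tuple obeys $F(\bar\tau)$ at $\bar\tau$.

A \emph{model} is a countable elementary submodel $N$ of $H_\theta$, for a large regular $\theta$, which contains the threaded tree. Put $\delta_N=N\cap\omega_1$. All nodes and threads of level below $\delta_N$ are in $N$. Call $N$ \emph{good} if each tuple of level $\delta_N$ passes every test in $N$ which applies to it.

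\section{The Surface}\label{s:surface}

\subsection{General Results}
Fix a threaded tree $T$. Let $\Gamma$ be $T\times[0,1)$ with the point $(\mathrm{root},0)$ removed, and let $X=\Gamma\times\R$. For a node $t$ let $I_t=\{(s,x)\in\Gamma:s\le t\}$, with the lexicographic order topology. As $|t|$ is countable, $I_t$ is homeomorphic to $\R$. For each thread $\tau$ ending at $t$ define the \emph{chart}
\[\Phi_\tau:I_t\times\R\to X,\qquad \Phi_\tau(u,y)=(u,y+\tilde\tau(u)).\]
A subset of $X$ is open if its preimage under every chart is open. Let $X_\alpha=\{(s,x,y)\in X:|s|<\alpha\}$.

\begin{thm}\label{th:surface}
For every threaded tree, $X$ is a non-metrizable Moore $2$-manifold, and the charts are open embeddings.
\end{thm}
\begin{proof}
Let $\tau$ and $\sigma$ end at $t$ and $t'$, and let $w$ be the largest node at or below both. Then $I_t\cap I_{t'}=I_w$, which is open in each. Below $(w,0)$ the terms $jx/(1-x)$ cancel in $\tilde\tau-\tilde\sigma$, leaving the linear interpolation of a locally constant function on $|w|+1$. Hence $\tilde\tau-\tilde\sigma$ is continuous on $I_w$. So the transition maps are homeomorphisms and the charts are open embeddings. Their images all contain $X_1$, so $X$ is connected.

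Two points which are not in a common chart lie over incomparable nodes $t$ and $t'$. In the notation above, $w^\frown j\le t$ and $w^\frown j'\le t'$ with $j\ne j'$. So $|\tilde\tau(w,x)-\tilde\sigma(w,x)|\to\infty$ as $x\to1$. For any $c$, therefore, the open bands of radius $c$ around $\tilde\tau$ and $\tilde\sigma$ are disjoint beyond some point $(w,x)$. Thus $X$ is Hausdorff.

The sets $K_{s,n}=X\cap(\{s\}\times J_n\times[-n,n])$ are compact and metrizable. Let $\mathcal{K}_n=\{K_{s,n}:\iota(s)\le n\}$. If the open band $\Phi_\tau(I_t\times(-c,c))$, where $c\in\omega$, meets a member $K_{s,n}$ of $\mathcal{K}_n$, then either $s=t$, or $s<t$ and $\tau$ is not $(n+c)$-clear at $|s|$. By Lemma~\ref{l:threads}(3), $\mathcal{K}_n$ is locally finite. Since $\bigcup_n\mathcal{K}_n$ covers $X$, there is a $\sigma$-locally finite network, and $X$ is a Moore space.

Finally, the open cover $\{X_\alpha:\alpha<\omega_1\}$ has no countable subcover, while metrizable manifolds are Lindel\"of.
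\end{proof}

For a node $s$ other than the root, the \emph{leaf} at $s$ is $L_s=\{(s,0)\}\times\R$, and its \emph{level} is $|s|$. The \emph{cone over $s$} is $\{(t,x,y):t\ge s\}$. Leaves and cones are closed, as one sees in each chart.

A \emph{box} is a set $\Phi_\tau([u,v]\times[b,c])$, where $u\le v$ have rational second coordinates and $b\le c$ are rational. A \emph{block} is a finite, possibly empty, union of boxes. The interiors of boxes form a base, and a box meets at most one leaf of each level. Each $X_\alpha$ contains only countably many boxes, so a model $N$ contains exactly those blocks which lie in $X_{\delta_N}$. If $\tau$ ends at $t$, $1\le\beta\le|t|$ and $k\in\omega$, then the \emph{tube} of $\tau$ from $\beta$ of radius $k$ is the box
\[H_{\beta,k}(\tau)=\Phi_\tau\bigl([(t\res\beta,0),(t,0)]\times[-k,k]\bigr).\]

\begin{lem}\label{l:tubes}
Let $\tau$ end at a node $s$ of limit level $\alpha$. Fix $k$, $m$ and $1\le\beta<\alpha$.

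(1) A closed set which misses $L_s$ misses $H_{\xi,k}(\tau)$ for all large $\xi<\alpha$.

(2) A compact set misses the cone over $s^\frown j$ for all large $j$.

(3) A compact set which misses $H_{\beta,k}(\tau)\cup L_s$ misses $H_{\beta,k}(\tau[m,\xi,j])$ for all large $\xi<\alpha$ and all large $j$.
\end{lem}
\begin{proof}
The compact sets $H_{\xi,k}(\tau)$ decrease to a subset of $L_s$, which gives (1). A compact set $K$ is covered by finitely many boxes. This gives (2). It also gives a constant $c$ such that $y\le c+cx/(1-x)$ whenever $(s,x,y)\in K$.

For (3), note that up to $L_s$ the new tube lies in $H_{\beta,k}(\tau)\cup H_{\xi,k+|m-\tau(\alpha)|}(\tau)$. By (1) this misses $K$ for large $\xi$. Next, $\{s\}\times[0,1/2]\times\R$ is closed and $K$ misses $L_s$, so there is an $\epsilon>0$ with $x\ge\epsilon$ whenever $(s,x,y)\in K$. The points $(s,x,y)$ of the new tube have $y\ge m-k+jx/(1-x)$, so for large $j$ none is in $K$. The rest of the tube lies in the cone over $s^\frown j$.
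\end{proof}

Given an increasing open cover $(W_n)_n$ of $X$, call a limit ordinal $\alpha<\omega_1$ \emph{admissible} if each leaf of level $\alpha$ is contained in some $W_n$.

\begin{lem}\label{l:adm}
If a good model $N$ contains $(W_n)_n$ then $\delta_N$ is admissible. Hence the set of admissible ordinals is stationary.
\end{lem}
\begin{proof}
Take $t$ of level $\delta_N$. By compactness $H_{1,1}(\phi_t)\subseteq W_l$ for some $l$. Let $\mathcal{S}$ be the set of nodes of limit level whose leaf lies in no $W_n$. For $s$ in $\mathcal{S}$ the set $L_s\setminus W_l$ is not compact. So for each $n$ there are an integer $m$ with $|m|>n$ and a point $(s,0,y)\notin W_l$ with $|y-m|\le1$. Put $F(s,n)=(m,0,0)$. This is a test of type I, and we may choose it in $N$. If $t$ passed it then $H_{1,1}(\phi_t)$ would contain a point outside $W_l$. So $t\notin\mathcal{S}$. For the last claim, a subset of $\omega_1$ which is in $N$ and contains $\delta_N$ is stationary.
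\end{proof}

\subsection{A Tree Which Passes the Tests}

\begin{thm}[Realization]\label{th:real}
Assume $\diamondsuit^*$. There are a threaded tree and a parameter such that every model containing the parameter is good.
\end{thm}
\begin{proof}
We build the tree level by level. For $\alpha>0$ the $\alpha$th level is $\{\alpha\}\times\omega$, with $\iota(\alpha,k)=k$. The root has index $0$. When a level is built we list the threads ending there in type $\omega$. Then a test is coded by a subset of $\omega_1\times\omega_1\times\omega$: record the level of the bundle, the ordinal $\xi$ of the instruction, and one integer for the remaining data. The part of the code inside $\delta\times\delta\times\omega$ describes the restriction of the test to levels below $\delta$. We maintain (T1), (T2) and:

\smallskip
$(\ast)$ if $\tau$ ends at $u$, $\iota(u)>n$ and $\alpha>|u|$, then infinitely many nodes of level $\alpha$ are ends of extensions of $\tau$ which are $n$-clear on $[|u|,\alpha)$.
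\smallskip

\noindent We refer to this as extending $\tau$ \emph{$n$-clearly}. The new end can be taken with index as large as we like. At successor levels just give each node its $\omega$ successors. Then $(\ast)$ persists, because any thread is $n$-clear at a node of index above $n$.

Now let $\delta$ be a limit. List as $(\sigma_n,l_n)$ the pairs $(\sigma,l)$ in which $\sigma$ is a thread ending below level $\delta$ at a node of index above $l$. Do so with each pair appearing infinitely often, and $l_n\le n$. A \emph{task} is a pair $(F,\bar k)$. Here $F$ is coded in $\mathcal{A}_\delta$ and has the form of a test for $d$-tuples on the levels below $\delta$ (we do not ask for stationarity), and $\bar k$ is a sequence of $d$ distinct natural numbers. Give each task its own stage $n>\max\bar k$.

At the start of stage $n$ we have threads $\tau_k$, for $k<n$, ending at distinct nodes of index above $n$ on a common level $\gamma_n<\delta$. Suppose the stage has a task $(F,\bar k)$. We look for a bundle $\bar\pi$, of limit level $\alpha$ in $(\gamma_n,\delta)$, such that each $\pi_i$ extends $\tau_{k_i}$ $n$-clearly.

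If $F$ has type I we require $\bar\pi=\phi_{\bar s}$ for some $\bar s$ to which $F$ applies, and take the instruction $F(\bar s,n)$. If $F$ has type II we require $\bar\pi$ to be in the domain of $F$ and to have ends of index above $n$, and take the instruction $F(\bar\pi)$. If there is no such $\bar\pi$ we skip the task.

Otherwise we replace the $\tau_{k_i}$ by the threads $\pi_i[m_i,\xi,j]$ of a continuation, with $\xi\ge\gamma_n$. By Lemma~\ref{l:threads}(2) and (3) these are $n$-clear on $[\gamma_n,\alpha)$ if $\xi$ is large enough. They are also $n$-clear at $\alpha$ if $j$ is large enough. For type II this is because of the indices. For type I it is because the curve there is $m_i+jx/(1-x)$, with $|m_i|>n$. For large $j$ the new ends have index above $n$.

To finish the stage, choose $\gamma_{n+1}<\delta$ above the ends of all the current threads and of $\sigma_n$, arranging that $\sup_n\gamma_n=\delta$. By $(\ast)$ extend the current threads $n$-clearly, and $\sigma_n$ $l_n$-clearly, to distinct nodes of level $\gamma_{n+1}$ and index above $n+1$. The extension of $\sigma_n$ becomes $\tau_n$.

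After $\omega$ stages, put the node $t=(\delta,k)$ on top of the branch followed by the $k$th thread. Let $\phi_t$ be the union of the versions of that thread, with $\phi_t(\delta)=0$. Then (T1) holds. For every $n>k$, $\phi_t$ is $n$-clear on $[\gamma_n,\delta)$. With Lemma~\ref{l:threads}(3) below $\gamma_n$, this gives (T2). Also $\phi_t$ extends $\sigma_k$ $l_k$-clearly, which gives $(\ast)$.

Let $N$ be a model containing the $\diamondsuit^*$-sequence and the lists of threads, and let $\delta=\delta_N$. Suppose a test $F$ in $N$ applies to $\bar t=((\delta,k_i))_{i<d}$. As $\delta$ is in every club in $N$, the restriction of $F$ below $\delta$ is coded in $\mathcal{A}_\delta$. With $\bar k$ it forms the task of some stage $n$. This task was not skipped. For type I, the bundle $\phi_{\bar t}$ itself extends the $\tau_{k_i}$ $n$-clearly, so by elementarity there is a suitable $\bar s$ in $N$. For type II, the stationary set of $F$ meets $(\gamma_n,\delta)$, and $(\ast)$ supplies $\bar\pi$. Hence $\bar t$ passes $F$.
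\end{proof}

\section{The Forcing}\label{s:forcing}

\subsection{General Results}
Fix a threaded tree. In a forcing extension, $X$ means the surface of that tree as computed there. A box is coded by its thread and its corners. Statements that two boxes are disjoint, or that a box is covered by the interiors of finitely many given boxes, are $\Pi^1_1$ in a real coding a countable part of the tree. So they are absolute. We code an increasing sequence of open sets $(W_n)_n$ by an increasing sequence of sets of boxes, $W_n$ being the union of the interiors of the boxes in the $n$th set. By compactness of boxes, it is absolute that a code describes a cover.

Fix such a cover $\mathcal{W}=(W_n)_n$, and put $Z_n=X\setminus W_n$. A condition $p$ in $Q=Q(\mathcal{W})$ consists of the following.

A finite set $a$ of admissible ordinals, the \emph{marks} of $p$.

For each mark $\alpha$, a club $E_\alpha$, and a countable transitive set $M_\alpha$ which satisfies ZFC without the power set axiom and whose $\omega_1$ is $\alpha$.

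Blocks $A_n$ and $B_n$ for $n\in\omega$, all but finitely many of them empty.

\noindent Write $\hat A_n$ for the union of $A_n$ with all leaves which meet $A_n$ and whose level is a mark. This is a closed set. We require:

(Q1) if $\alpha<\alpha'$ are marks, then $M_\alpha$ belongs to $M_{\alpha'}$ and is countable there, and $E_\alpha$ contains a club subset of $\alpha'$ which belongs to $M_{\alpha'}$;

(Q2) $\hat A_n$ misses $Z_n\cup B_n$, for every $n$.

\noindent By (Q1), all marks above $\alpha$ lie in $E_\alpha$. We use superscripts to say which condition is meant. Set $q\le p$ if $a^q\supseteq a^p$, $A^q_n\supseteq A^p_n$ and $B^q_n\supseteq B^p_n$ for all $n$, and $M^q_\alpha=M^p_\alpha$ and $E^q_\alpha\subseteq E^p_\alpha$ for all $\alpha$ in $a^p$. If $p$ and $q$ have the same $M_\alpha$ at common marks, then $p\cup q$ is obtained by taking unions of marks and of corresponding blocks, and intersecting the clubs at common marks. When it is a condition it extends both.

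\begin{lem}\label{l:generic}
Suppose the admissible ordinals are stationary, and $G$ is $Q$-generic. Then the marks of the conditions in $G$ form a club subset of $\omega_1^V$. Further, $\mathcal{W}$ has a shrinking in every extension of $V[G]$ whose $\omega_1$ is $\omega_1^V$.
\end{lem}
\begin{proof}
Given $p$, there are countable $M\prec H_{\omega_2}$ containing $p$ (with its blocks coded) for which $\alpha=M\cap\omega_1$ is admissible and as large as we like. We can add $\alpha$ to $p$, with the transitive collapse of $M$ and any club. So the marks are unbounded. If $\gamma\notin a^p$ and $\alpha$ is the largest mark below $\gamma$, then replacing $E_\alpha$ by $E_\alpha\setminus(\gamma+1)$ forces that there are no marks in $(\alpha,\gamma]$. So the set of marks is closed.

Let $U_n$ be the union of the interiors of the boxes making up the $A^p_n$, for $p$ in $G$. Define $U'_n$ likewise from the $B^p_n$. By (Q2) these open sets are disjoint. Take a condition $p$ and a box $K$.

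For large $n$ both $A^p_n$ and $B^p_n$ are empty, and $W_n$ contains $K$ along with the finitely many leaves of marked level which meet $K$. So we may extend $p$ by setting $A_n=K$. Hence $(U_n)_n$ is a cover.

For any $n$, the compact set $K\cap Z_n$ misses the closed set $\hat A^p_n$. So we may add to $B^p_n$ finitely many boxes whose interiors cover $K\cap Z_n$. The rest of $K$ is covered by the interiors of finitely many boxes from the code of $W_n$. Hence $W_n\cup U'_n=X$, and so $\cl{U_n}\subseteq W_n$. These conclusions rest on absolute statements about boxes, so they persist in further extensions.
\end{proof}

Call $D\subseteq Q$ \emph{large above $\gamma$} if, for every club $E$, some member of $D$ has all its marks above $\gamma$ in $E$. Large sets are non-empty. Since marks are limits, `large above $\gamma$' and `large above $\gamma+1$' mean the same.

\begin{lem}\label{l:large} \

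(1) Suppose countably many subsets of $Q$ are assigned to each $\alpha<\omega_1$. Then there is a club $E^*$ such that a set assigned to $\alpha$ is large above $\alpha$ whenever one of its members has all its marks above $\alpha$ in $E^*$.

(2) If a countable union is large above $\gamma$, then so is one of its terms.

(3) Suppose $D$ is large above $\gamma$, and each member has a mark above $\gamma$. Let $D_\alpha$ consist of the members whose first such mark is $\alpha$. Then $D_\alpha$ is large above $\alpha$ for stationarily many $\alpha$.
\end{lem}
\begin{proof}
For (1), let the club $C_\alpha$ witness the failure of largeness for all those sets assigned to $\alpha$ which are not large above $\alpha$. Let $E^*$ be the diagonal intersection. For (2), intersect countably many clubs. For (3), take $E^*$ from (1) for the sets $D_\alpha$. Given a club $E$, some member of $D$ has its marks above $\gamma$ in $E\cap E^*$. If $\alpha$ is the first of them, then $\alpha\in E$ and $D_\alpha$ is large above $\alpha$.
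\end{proof}

Let $N$ be a good model containing $\mathcal{W}$, and let $\delta=\delta_N$. Say that $q$ is \emph{anchored at $N$} if $\delta\in a^q$, $M^q_\delta$ is the transitive collapse of $N\cap H_{\omega_2}$, and $E^q_\delta$ is contained in every club in $N$. Extensions of anchored conditions are anchored. By Lemma~\ref{l:adm} every $p$ in $Q\cap N$ has an anchored extension, in which $E_\delta$ can be taken inside any given club.

\subsection{Preserving Good Models}

\begin{thm}[Preservation]\label{th:pres}
Let $N$ be a good model containing $\mathcal{W}$. Every condition anchored at $N$ is $(N,Q)$-generic and forces that $N[\dot G]$ is good.
\end{thm}

The proof occupies this subsection. Let $\delta=\delta_N$. Fix an anchored $q$, and a $d$-tuple $\bar t$ of level $\delta$ which includes every node of level $\delta$ whose leaf meets a block of $q$. We begin by extending $q$ to a convenient form. Put
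\[P_i=\{n:A^q_n\cap L_{t_i}\ne\emptyset\},\qquad R_i=\{n:B^q_n\cap L_{t_i}\ne\emptyset\}.\]
These are finite, and $P_i\cap R_i=\emptyset$ by (Q2). Choose $k\ge1$ and then a successor $\beta<\delta$ so large that, writing $H(\tau)$ for $H_{\beta,k}(\tau)$ and $H_i$ for $H(\phi_{t_i})$:

(S1) $a^q\cap\delta\subseteq\beta$, and the nodes $t_i\res\beta$ are distinct;

(S2) inside $X_\delta\setminus X_\beta$, the block $A^q_n$ is covered by the $H_i$ with $n\in P_i$, and $B^q_n$ is covered by the $H_i$ with $n\in R_i$;

(S3) $H_i$ misses $Z_n\cup B^q_n$ if $n\in P_i$, and misses $A^q_n$ if $n\in R_i$.

\noindent To get (S2), note that a box of $q$ which meets $X_\delta$ either lies in some $X_\alpha$ with $\alpha<\delta$, or meets some $L_{t_i}$ and below that leaf stays within a bounded distance of $\tilde\phi_{t_i}$. To get (S3), use (Q2) and Lemma~\ref{l:tubes}(1).

For a condition $r$ and a $d$-bundle $\bar\tau$ of level above $\beta$, let $r+\bar\tau$ be the result of adding $H(\tau_i)$ to $A^r_n$ for $n\in P_i$, and to $B^r_n$ for $n\in R_i$. Say that $r$ \emph{contains} $\bar\tau$ if $r+\bar\tau=r$. The $H_i$ are disjoint, and $L_{t_i}$ is the only leaf of marked level which meets $H_i$. So by (S3), $q+\phi_{\bar t}$ is a condition. Replace $q$ by it. This does not disturb $P_i$, $R_i$ or (S1)--(S3).

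Next we define a condition $q_0$ in $N$. Its marks are those of $q$ below $\delta$, with the same sets $M_\alpha$. These are in $N$ by (Q1). Its blocks are those of $q$, cut off at the leaves of level $\beta$. For each mark $\alpha<\delta$, (Q1) gives a club $E$ in $N$ with $E\cap\delta\subseteq E^q_\alpha$. For each mark $\alpha'$ in $(\alpha,\delta)$, add to $E$ the point $\alpha'$ and a club subset of $\alpha'$ which belongs to $M_{\alpha'}$ and is contained in $E^q_\alpha$. The result is $E^{q_0}_\alpha$. Then:

(S4) if $r\in N$ and $r\le q_0$, then $r\cup q$ satisfies (Q1).

\noindent Indeed each $M^r_\alpha$ is a countable member of $M^q_\delta$. Below $\delta$ the clubs of $r$ are contained in the corresponding clubs of $q$, and $E^r_\alpha\cap\delta\in M^q_\delta$. This deals with pairs of marks $\alpha<\alpha'\le\delta$. For $\alpha<\delta<\alpha'$, use $E^r_\alpha\supseteq E^q_\delta$ and the fact that the clubs of $\alpha'$ in $M_{\alpha'}$ are closed under finite intersections.

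In particular $q_0\cup q$ is a condition, and we replace $q$ by it. So now $q\le q_0$, $q$ contains $\phi_{\bar t}$, and (S1)--(S4) hold. In the next four lemmas all bundles have length $d$ and level above $\beta$. Note that $\beta$, $k$, $q_0$ and the $P_i$ and $R_i$ belong to $N$.

Say that a condition $r$ \emph{respects} a bundle $\bar\sigma$ if for every $i$:

(i) no block of $r$ meets the cone over the end of $\sigma_i$;

(ii) if $n\in P_i$, then $B^r_n$ misses $H(\sigma_i)$, and $Z_n\cup B^r_n$ misses every leaf which meets $H(\sigma_i)$ and has level in $a^r$;

(iii) if $n\in R_i$, then $\hat A^r_n$ misses $H(\sigma_i)$.

\noindent Say that $r$ \emph{accepts} an instruction for $\bar\tau$ if it respects all its continuations.

\begin{lem}\label{l:accept}
If $r$ contains $\bar\tau$, and the level of $\bar\tau$ is a mark of $r$, then every instruction for $\bar\tau$ has a strengthening which $r$ accepts.
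\end{lem}
\begin{proof}
Let $\tau_i$ end at $s_i$. Let $Y_i$ be the union of $H(\tau_i)$ with all leaves which meet it and have level in $a^r$. These leaves include $L_{s_i}$. As marks are limits, they are also exactly the leaves with level in $a^r$ met by the tube of any continuation of $\tau_i$.

If $n\in P_i$ then $Y_i\subseteq\hat A^r_n$, so $Y_i$ misses $Z_n\cup B^r_n$. If $n\in R_i$ then $H(\tau_i)\subseteq B^r_n$, so by (Q2) $Y_i$ misses $A^r_n$, and none of its leaves is part of $\hat A^r_n$. Now apply Lemma~\ref{l:tubes}(2) and (3) to the finitely many non-empty blocks of $r$.
\end{proof}

Call a bundle $\bar\tau$ of limit level, with ends $\bar s$, \emph{bad} if $Z_n$ meets $H(\tau_i)\cup L_{s_i}$ for some $i$ and some $n\in P_i$. In that case there is an instruction such that every continuation $\bar\sigma$ has $H(\sigma_i)\cap Z_n\ne\emptyset$. If $Z_n$ meets the leaf, take $m_i$ within $1$ of the height of a common point. Otherwise take $\xi$ above the level of a point of $Z_n\cap H(\tau_i)$. Call such an instruction a \emph{veto}. By (S3), $\bar t$ never obeys a veto.

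Call a limit $\alpha$ in $(\beta,\delta)$ \emph{safe} if $L_{t_i\res\alpha}$ misses $Z_n$ for all $i$ and all $n\in P_i$.

\begin{lem}\label{l:safe}
Every stationary set in $N$ has a safe element.
\end{lem}
\begin{proof}
We may assume the set consists of limits above $\beta$. In $N$ choose a test of type II on it which gives every bad bundle a veto. As $N$ is good, $\bar t$ obeys this test at some bundle. That bundle is not bad, and its ends lie below the $t_i$. So its level is safe.
\end{proof}

\begin{lem}\label{l:amalg}
Let $\beta<\gamma<\delta$, and let $D\in N$ be large above $\gamma$. Suppose each member of $D$ extends $q_0$ and respects $\phi_{\bar t}\res\gamma$. Then some member of $D\cap N$ is compatible with $q$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:large}(2) we may assume all members of $D$ have the same number of marks above $\gamma$. Fix these marks one at a time, using Lemma~\ref{l:large}(3) and Lemma~\ref{l:safe}. Each step gives a large set which is in $N$. So there is an $r$ in $D\cap N$ whose marks above $\gamma$ are all safe.

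Apart from $H(\phi_{t_i}\res\gamma)$, the tube $H_i$ lies in the cone over $t_i\res\gamma$. By (i) this cone misses every $\hat A^r_n$ and $B^r_n$. With safety, it follows that (ii) and (iii) hold with $H_i$ in place of $H(\sigma_i)$.

By (S4) we need only check (Q2) for $r\cup q$. The sets $\hat A^r_n$ and $B^r_n$ lie in $X_\delta$. From (S1), (S2) and $r\le q_0$ we have
\[\hat A^q_n\cap X_\delta\subseteq\hat A^r_n\cup\bigcup\{H_i:n\in P_i\},\qquad
B^q_n\cap X_\delta\subseteq B^r_n\cup\bigcup\{H_i:n\in R_i\}.\]
So, by (ii) and (iii), $\hat A^r_n\cup\hat A^q_n$ misses $Z_n\cup B^r_n\cup B^q_n$. The only further leaves in $\hat A^{r\cup q}_n$ are the $L_{t_i\res\alpha}$ with $n\in P_i$ and $\alpha\in a^r\setminus\beta$. Such a leaf misses $Z_n\cup B^r_n$ by (ii). By (S1) it misses $H_{i'}$ for $i'\ne i$. Since $n\notin R_i$, it also misses $B^q_n$.
\end{proof}

Tests of type I provide sets to which this lemma applies.

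\begin{lem}\label{l:reflect}
Suppose $N$ contains a family of sets $D(\bar s,n,\rho)\subseteq Q$, indexed by the $d$-tuples $\bar s$ of limit level above $\beta$, $n\in\omega$, and the $n$-remote instructions $\rho$ for $\phi_{\bar s}$. Suppose that for each $n$ some $D(\bar t,n,\rho)$ contains an extension of $q$.

Then there are $\bar s$, $n$ and $\rho$ in $N$ such that $\bar t$ obeys $\rho$ at $\phi_{\bar s}$ and, with $\gamma=|\bar s|+1$, the set
\[\{r\in D(\bar s,n,\rho): r\le q_0 \text{ and } r \text{ respects } \phi_{\bar t}\res\gamma\}\]
is large above $\gamma$. This set belongs to $N$.
\end{lem}
\begin{proof}
For $\rho'$ strengthening $\rho$, let $D(\bar s,n,\rho,\rho')$ consist of the members of $D(\bar s,n,\rho)$ which extend $q_0$ and accept $\rho'$. Assign this set to $|\bar s|$, and take $E^*$ in $N$ from Lemma~\ref{l:large}(1). Let $\mathcal{S}$ be the set of $\bar s$ such that for every $n$ some $D(\bar s,n,\rho,\rho')$ is large above $|\bar s|$. For $\bar s$ in $\mathcal{S}$ let $F(\bar s,n)$ be such a $\rho'$. This is a test of type I, which we choose in $N$.

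Every extension of $q$ contains $\phi_{\bar t}$, has $\delta$ as a mark, and has its higher marks in $E^q_\delta\subseteq E^*$. So the hypothesis and Lemma~\ref{l:accept} show that $\bar t\in\mathcal{S}$. Hence $\bar t$ obeys some $\rho'=F(\bar s,n)$ at $\phi_{\bar s}$, and so obeys the corresponding $\rho$. Now $\phi_{\bar t}\res\gamma$ is a continuation for $\rho'$, so every member of the large set $D(\bar s,n,\rho,\rho')$ respects it. Finally $\gamma<\delta$, so $\bar s$, $\rho$ and $\phi_{\bar t}\res\gamma$ are in $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pres}]
Extensions of anchored conditions are anchored, so we may argue by density.

\smallskip
\noindent\textbf{Genericity.} Let $D\in N$ be dense and $q$ anchored. Prepare $q$ as above, and set $D(\bar s,n,\rho)=D$. By Lemmas~\ref{l:reflect} and~\ref{l:amalg} some member of $D\cap N$ is compatible with $q$. So anchored conditions are $(N,Q)$-generic. In particular they force that $\omega_1$ is preserved and that $\delta_{N[\dot G]}=\delta$.

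\smallskip
Now let $\dot F\in N$ be a name, and suppose an anchored $q$ forces that $\dot F$ is a test, of a specified type, which applies to a given $e$-tuple of level $\delta$. Choose $\bar t$ to begin with this tuple, and prepare $q$ as above. A superscript $-$ on a tuple, bundle or instruction will mean that only the first $e$ nodes, threads or heights are kept. We must find an extension of $q$ which forces that $\bar t^-$ passes $\dot F$.

\smallskip
\noindent\textbf{Type I.} Let $D(\bar s,n,\rho)$ consist of the conditions forcing $\dot F(\bar s^-,n)=\rho^-$. For each $n$, some extension of $q$ decides $\dot F(\bar t^-,n)$, and we can pad this value to an $n$-remote instruction for $\phi_{\bar t}$. So Lemmas~\ref{l:reflect} and~\ref{l:amalg} give $\bar s$, $n$ and $\rho$ such that $\bar t$ obeys $\rho$ at $\phi_{\bar s}$, and some member of $D(\bar s,n,\rho)$ is compatible with $q$. A common extension is as required.

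\smallskip
\noindent\textbf{Type II.} Let $\dot S\in N$ name the stationary set of $\dot F$. For a $d$-bundle $\bar\tau$ of limit level above $\beta$, an instruction $\rho$ and a strengthening $\rho'$, let
\[D'(\bar\tau,\rho,\rho')=\{r\le q_0: r\Vdash\dot F(\bar\tau^-)=\rho^- \text{ and } r \text{ accepts } \rho'\}.\]
Assign this set to the level of $\bar\tau$, and take $E^*$ in $N$ from Lemma~\ref{l:large}(1).

The generic marks form a club. So some extension of $q$ forces one of its own marks above $\delta$, say the $l$th, into $\dot S$. Let $D(\bar s,n,\rho)$ consist of those $r$ such that: $r$ forces that $\dot F$ is a test of type II for $e$-tuples on $\dot S$; the level $|\bar s|$ is a mark of $r$, with $E^r_{|\bar s|}\subseteq E^*$; and $r$ forces its $l$th mark above $|\bar s|$ into $\dot S$. Lemma~\ref{l:reflect} applies, and gives $\gamma<\delta$ and a set $D\in N$ which is large above $\gamma$.

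Use Lemma~\ref{l:large}(3) and Lemma~\ref{l:safe} to fix safe values $\alpha_1<\dots<\alpha_{l-1}$ for the first $l-1$ marks above $\gamma$. Then use Lemma~\ref{l:large}(3) once more. We obtain, in $N$, a stationary set $S$ and conditions $r_\alpha\in D$, for $\alpha\in S$, such that the first $l$ marks of $r_\alpha$ above $\gamma$ are $\alpha_1,\dots,\alpha_{l-1},\alpha$. Each $r_\alpha$ extends $q_0$, respects $\phi_{\bar t}\res\gamma$ and forces $\alpha\in\dot S$. Every extension of $r_\alpha$ has all its marks above $\gamma$ in $E^*$. Let $\gamma'=\max\{\gamma,\alpha_1,\dots,\alpha_{l-1}\}$.

In $N$ define a test $F$ of type II on $S$. Take a $d$-bundle $\bar\tau$ of level $\alpha\in S$. If it does not extend $\phi_{\bar t}\res\gamma'$, give it an instruction with $\xi=\gamma'$. If it does, but is bad, give it a veto. In neither case does $\bar t$ obey $F(\bar\tau)$ at $\bar\tau$.

In the remaining case $r_\alpha$ satisfies (ii) and (iii) for $\bar\tau$. Up to level $\gamma$ this is because it respects $\phi_{\bar t}\res\gamma$. Beyond that level the tubes lie in cones which miss its blocks, and the leaves in (ii) miss $Z_n$ because $\alpha_1,\dots,\alpha_{l-1}$ are safe and $\bar\tau$ is not bad. Further, $H(\tau_i)$ misses $Z_n$ for $n\in P_i$, and by (S1) the tubes lie over pairwise disjoint sets of nodes. Hence $r_\alpha+\bar\tau$ is a condition. Extend it to a condition $r$ which decides $\dot F(\bar\tau^-)$, and pad the value to an instruction $\rho$ for $\bar\tau$. By Lemma~\ref{l:accept}, $r$ accepts a strengthening $\rho'$ of $\rho$. Put $F(\bar\tau)=\rho'$. Since $r\in D'(\bar\tau,\rho,\rho')$, and the marks of $r$ above $\alpha$ lie in $E^*$, that set is large above $\alpha$.

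As $N$ is good, $\bar t$ obeys $F(\bar\tau)$ at some $\bar\tau$, of level $\alpha<\delta$. This $\bar\tau$ falls under the remaining case. The corresponding set $D'(\bar\tau,\rho,\rho')$ is in $N$, and all its members respect the continuation $\phi_{\bar t}\res(\alpha+1)$. By Lemma~\ref{l:amalg} one of them is compatible with $q$. A common extension forces that $\bar t^-$ obeys $\dot F(\bar\tau^-)=\rho^-$ at $\bar\tau^-$.
\end{proof}

\subsection{Iteration and Independence}
We have obtained generic conditions for good models only, so we go through the iteration argument rather than quote it. Two lemmas are needed. The first is for limit stages and the second is for the chain condition.

\begin{lem}\label{l:proj}
Let $N$ be good, $P\in N$ any forcing, $p\in P\cap N$, $\dot F\in N$ a $P$-name, and $\bar t$ a $d$-tuple of level $\delta_N$. Then some $r\le p$ in $N$ forces: if $\dot F$ is a test which applies to $\bar t$, then $\bar t$ passes it.
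\end{lem}
\begin{proof}
Extend $p$ inside $N$ to decide whether $\dot F$ is a test for $d$-tuples and, if so, of which type. If it is not a test for $d$-tuples we are done.

For type I, let $\mathcal{S}$ be the set of $\bar s$ such that some extension of $p$ forces $\dot F$ to apply to $\bar s$. For $\bar s\in\mathcal{S}$ and $n\in\omega$ choose such an extension $r_{\bar s,n}$ which also decides $\dot F(\bar s,n)$, say as $F(\bar s,n)$. Make these choices in $N$. If $\bar t\notin\mathcal{S}$ then $p$ will do. Otherwise $\bar t$ obeys some $F(\bar s,n)$ at $\phi_{\bar s}$, and $r_{\bar s,n}\in N$ will do.

For type II, let $S$ be the set of ordinals which some extension of $p$ forces into the stationary set of $\dot F$. Then $S$ is stationary. For each $d$-bundle $\bar\tau$ with level in $S$ choose $r_{\bar\tau}\le p$ forcing that $\dot F(\bar\tau)$ is defined and has some particular value $F(\bar\tau)$. Again choose in $N$. Then $\bar t$ obeys some $F(\bar\tau)$ at $\bar\tau$, and $r_{\bar\tau}\in N$ will do.
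\end{proof}

\begin{lem}\label{l:twin}
Let $N$ be a good model containing $\mathcal{W}$, and let $h:N\to N'$ be an isomorphism onto a model, fixing the threaded tree and $\mathcal{W}$. Every $p$ in $Q\cap N$ has an extension which is anchored at $N$ and forces $h[\dot G\cap N]\subseteq\dot G$.
\end{lem}
\begin{proof}
Let $\delta=\delta_N=\delta_{N'}$. Take an anchored $q\le p$ with $E^q_\delta$ also contained in every club in $N'$. It suffices to show that $q'\cup h(r)$ is a condition whenever $r\in Q\cap N$ and $q'\le q,r$. As $h$ fixes hereditarily countable sets, $h(r)$ differs from $r$ only in its clubs. Each $h(E^r_\alpha)$ agrees with $E^r_\alpha$ below $\delta$, and contains $E^{q'}_\delta$. So (Q1) holds just as in (S4).
\end{proof}

Consider a countable support iteration $(\PP_\alpha)_{\alpha\le\eta}$, where $\eta\le\omega_2$, whose iterands are $Q(\dot{\mathcal{W}}_\alpha)$ for names $\dot{\mathcal{W}}_\alpha$ of increasing open covers. Let $N$ be a good model containing the iteration and this sequence of names. Let $h:N\to N'$ be an isomorphism onto a model, which fixes these objects, the threaded tree, and every ordinal in $N\cap(\eta+1)$. The identity is allowed. For $\alpha\in N\cap(\eta+1)$, call $q\in\PP_\alpha$ \emph{suitable} if it is $(N,\PP_\alpha)$-generic, and forces that $N[\dot G_\alpha]$ is good and $h[\dot G_\alpha\cap N]\subseteq\dot G_\alpha$.

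\begin{thm}[Iteration]\label{th:iter}
Let $\alpha\le\beta$ be in $N\cap(\eta+1)$, and let $q\in\PP_\alpha$ be suitable. Suppose $q$ forces that $\dot p\in\PP_\beta\cap N$ and $\dot p\res\alpha\in\dot G_\alpha$. Then there is a suitable $q^+\in\PP_\beta$, with $q^+\res\alpha=q$, which forces $\dot p\in\dot G_\beta$.
\end{thm}
\begin{proof}
We use induction on $\beta$, following the usual proof that properness is preserved \cite[Section~2]{Abr}. The case $\alpha=\beta$ is trivial.

If $\beta$ is a successor then by induction we may assume $\beta=\alpha+1$. Work in $V[G_\alpha]$, where $q\in G_\alpha$. The filter $h[G_\alpha\cap N]$ is generic over $N'$ and contained in $G_\alpha$, so it equals $G_\alpha\cap N'$. Hence $h$ lifts to an isomorphism of $N[G_\alpha]$ onto $N'[G_\alpha]$ which fixes $\mathcal{W}_\alpha$. Let $q^+(\alpha)$ name the extension of $\dot p(\alpha)$ given by Lemma~\ref{l:twin}. By Theorem~\ref{th:pres}, $q^+$ is suitable.

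Let $\beta$ be a limit. Choose $\alpha=\alpha_0<\alpha_1<\cdots$ cofinal in $N\cap\beta$. List the dense open subsets of $\PP_\beta$ in $N$ as $D_n$. List as $(\dot F_n,\bar t_n)$ the pairs consisting of a $\PP_\beta$-name in $N$ and a tuple of level $\delta_N$. Starting from $q_0=q$ and $\dot p_{-1}=\dot p$, we construct suitable $q_n\in\PP_{\alpha_n}$, with $q_{n+1}\res\alpha_n=q_n$, and $\PP_{\alpha_n}$-names $\dot p_n$, so that $q_n$ forces:

(a) $\dot p_n\in D_n\cap N$, $\dot p_n\le\dot p_{n-1}$ and $\dot p_n\res\alpha_n\in\dot G_{\alpha_n}$;

(b) in the quotient $\PP_\beta/\dot G_{\alpha_n}$, the condition $\dot p_n$ forces that $\bar t_n$ passes $\dot F_n$ if this is a test which applies to it.

\noindent Given $q_n$, we get $\dot p_n$ by applying Lemma~\ref{l:proj} to the good model $N[G_{\alpha_n}]$ and the quotient, and then extending into $D_n$ within that model. The result is in $N$ because $q_n$ is generic. The inductive hypothesis then gives $q_{n+1}$ forcing $\dot p_n\res\alpha_{n+1}\in\dot G_{\alpha_{n+1}}$.

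Let $q^+=\bigcup_nq_n$, and suppose $q^+\in G_\beta$. As in the usual proof, a condition with support below $\sup_n\alpha_n$ belongs to $G_\beta$ once all its restrictions to the $\alpha_n$ do. So every $p_n$ is in $G_\beta$. By (a), $q^+$ is generic, and by (b), $N[G_\beta]$ is good. If $r\in G_\beta\cap N$, then $h(r)$ has the same support as $r$, and $h(r)\res\alpha_n=h(r\res\alpha_n)\in G_{\alpha_n}$ for all $n$. Thus $h(r)\in G_\beta$.
\end{proof}

\begin{thm}[Consistency]\label{th:main}
Assume GCH and $\diamondsuit^*$. There is a proper forcing with the $\aleph_2$-chain condition which forces that there is a countably paracompact, non-metrizable Moore $2$-manifold.
\end{thm}
\begin{proof}
Take the threaded tree of Theorem~\ref{th:real}, and consider iterations as above. All models containing the parameter of that theorem are good. So Theorem~\ref{th:iter}, with $\alpha=0$ and $h$ the identity, shows that each $\PP_\eta$ is proper.

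Let $\eta<\omega_2$, and take conditions $p_i\in\PP_\eta$ for $i<\omega_2$. Choose good models $N_i$ containing $p_i$, the iteration up to $\eta$ with its names, and a fixed map of $\omega_1$ onto $\eta+1$. By CH there are $i\ne i'$ and an isomorphism $h:N_i\to N_{i'}$ which takes $p_i$ to $p_{i'}$, and fixes the tree and the other listed objects. It fixes countable ordinals, and so fixes all ordinals in $N_i\cap(\eta+1)$. A suitable condition forcing $p_i\in\dot G_\eta$ also forces $p_{i'}\in\dot G_\eta$. Thus $\PP_\eta$ has the $\aleph_2$-chain condition. By the $\Delta$-system lemma, applied to the supports, so does $\PP_{\omega_2}$.

Conditions of the iterands, and covers, are coded by subsets of $\omega_1$. By GCH and induction, each $\PP_\eta$ has a dense subset of size at most $\aleph_2$, and so at most $\aleph_2$ nice names for subsets of $\omega_1$. Every subset of $\omega_1$ in the final extension appears at an earlier stage. So, by the usual bookkeeping, we can choose an iteration of length $\omega_2$ in which every code for an increasing open cover in the final extension is some $\mathcal{W}_\alpha$.

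At each stage there are good models containing $\mathcal{W}_\alpha$, by Theorem~\ref{th:iter} and density. Hence Lemmas~\ref{l:adm} and~\ref{l:generic} apply, and $\mathcal{W}_\alpha$ has a shrinking in the final extension. So there $X$ is countably paracompact. As $\omega_1$ is preserved the tree is still a threaded tree, and by Theorem~\ref{th:surface}, $X$ is a non-metrizable Moore $2$-manifold.
\end{proof}

\begin{thm}[Independence]\label{th:indep}
If ZFC is consistent, then each of the following is independent of ZFC.

(1) Every locally compact, locally connected, countably paracompact Moore space is metrizable.

(2) Every countably paracompact Moore $n$-manifold is metrizable, where $n\ge2$ is fixed.
\end{thm}
\begin{proof}
Apply Theorem~\ref{th:main} over $L$. Multiplying by a compact metrizable space preserves both countable paracompactness and being a Moore space. So the product of $X$ with $n-2$ circles refutes (1) and (2).

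That (1), and hence (2), holds in $L$ is known, and we recall the argument. Let $Y$ be a component of such a space. By Watson's theorem \cite{Watson}, that countably paracompact Moore spaces are collectionwise Hausdorff if $V=L$, the closure of a separable open subset of $Y$ has no uncountable closed discrete subset. So it is Lindel\"of. As $Y$ is connected and locally second countable, it is therefore the union of a continuous increasing chain of non-empty second countable open sets $Y_\alpha$, for $\alpha<\omega_1$, with $\cl{Y_\alpha}\subseteq Y_{\alpha+1}$. If no $Y_\alpha$ is $Y$, pick $y_\alpha$ in the boundary of each. These points form a locally countable set, which in a Moore space is a countable union of closed discrete sets. So stationarily many of them form a closed discrete set. By pressing down they have no disjoint open expansion, a contradiction. Hence every component is second countable and open, and the space is metrizable.
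\end{proof}

Dimension two is the least possible, since non-metrizable $1$-manifolds contain a copy of $\omega_1$ and so are not Moore spaces. By the Reed--Zenor theorem our surface is not normal. Neither is it separable, because $\cl{X_\alpha}\subseteq X_{\alpha+1}$ for all $\alpha$.

\begin{qu}
Is it a theorem of ZFC that every separable, countably paracompact Moore manifold is metrizable?
\end{qu}

\end{document}
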